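\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}
\title{The complexity of universal tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that (1) universal tightness of a contact structure on a thickened closed surface, or on any compression body, can be decided in polynomial time, and (2) this problem is P-complete, even for contact structures which are known to be tight.
\end{abstract}
\maketitle

A tight contact structure on a 3-manifold may become overtwisted in the universal cover, and it is usually hard to tell whether it does. On the solid torus and on $T^2\times I$ the answer is part of the classification of Giroux \cite{Gi2} and Honda \cite{H1}. For a closed surface $\Sigma$ of higher genus, every contact structure on $\Sigma\times I$ with convex boundary arises from a sequence of bypass attachments. When the attaching arcs are {\it disjoint}, Honda, Kazez and Mati\'c \cite{HKM} characterized universal tightness by the absence of a ``virtual pinwheel''. On a handlebody, Honda \cite{H2} gave an algorithm for {\it tightness}, which searches a graph with exponentially many vertices. It can be run on any one finite cover, but it does not say how many covers must be examined.

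Our first theorem treats arbitrary sequences of bypasses. By a {\it compression body} we mean a connected manifold obtained from $\Sigma\times[0,1]$ and finitely many balls by attaching 1-handles away from $\Sigma\times\{0\}$. Here $\Sigma$ is a closed oriented surface without sphere components, possibly empty or disconnected. The contact structure is specified by a {\it presentation}, which lists contact 1-handles and bypasses (Definition \ref{presentation}). Every contact structure with convex boundary has one.

\begin{thm}\label{main}
There is an algorithm which decides, in time polynomial in the size of a presentation, whether a contact structure on a compression body is universally tight.
\end{thm}

The genus is part of the input. The proof rests on the fact that a tight region of the universal cover affects its neighbors only through a cyclic order on the dividing arcs of the surface between them. We show that this order can change only polynomially often as the region grows, provided the surface covers a disk or a suitably chosen annulus.

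The second theorem determines the complexity of the problem. It also shows that the overtwisted disks which the algorithm detects can be exponentially large.

\begin{thm}\label{hard}
\be
\item The problem in Theorem \ref{main} is P-complete under logarithmic space reductions. It remains so for tight contact structures on handlebodies.
\item For each $k$ there is a tight contact handlebody, made of $O(k)$ tight balls glued along disks with three dividing arcs each, whose universal cover is overtwisted, and in which every overtwisted disk of that cover meets at least $2^k$ lifts of one ball.
\ee
\end{thm}

We do not settle the corresponding problem for closed manifolds. Our bound on the number of changes of the cyclic order has no evident analogue for cutting surfaces of negative Euler characteristic.

\begin{question}
Is universal tightness decidable for contact structures on closed hyperbolic 3-manifolds?
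\end{question}

Several ideas below come from earlier work. Following an isotopy of a cutting surface one step at a time is due to Colin \cite{Co} and, in terms of bypasses, to Honda \cite{H2}. Mathews \cite{Ma} showed that bypass attachments inside a tight ball induce a partial order on chord diagrams, and Proposition \ref{monotone} is a quantitative statement of the same kind. The ball which serves as an AND gate in Section \ref{section:circuits} is a three-sided pinwheel in the sense of \cite{HKM}.

\s\n
{\it Necessary background.} We use Giroux's flexibility theorem and tightness criterion, Legendrian realization, edge-rounding and bypasses. These can be found in \cite{Gi1,H1,H2}.

\s\n
{\it Conventions.}
\be
\item Manifolds are oriented, and contact structures are positive and co-oriented.
\item Compact convex surfaces are closed or have Legendrian boundary. Edges are rounded, and characteristic foliations are adjusted by the flexibility theorem, without further comment.
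\item $\Gamma_S$ = dividing set of a convex surface $S$.
\item $R_\pm$ = positive and negative regions of $S\backslash\Gamma_S$.
\item A {\it tight ball} is a 3-ball with a tight contact structure and convex boundary.
\ee

\section{Tight balls and cyclic orders}

\subsection{Bypasses on a sphere}

We will need the following known facts.

\be
\item[(A)] (Eliashberg \cite{El}, Giroux \cite{Gi1}.) The boundary of a tight ball has a connected dividing set. A convex sphere with connected dividing set bounds a tight ball, which is unique up to isotopy rel boundary.
\item[(B)] (Honda \cite{H2}.) On a disk or sphere in a tight manifold, a bypass whose attachment would not change the isotopy class of the dividing set exists, and attaching it adds only an invariant collar. Such a bypass is called {\it trivial}. On a disk in a tight manifold, a bypass is nontrivial exactly when its attaching arc meets three different dividing arcs.
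\item[(C)] (Giroux \cite{Gi2}, Honda \cite{H2}.) A product region between two convex surfaces, which are closed or have the same Legendrian boundary, is up to isotopy a finite union of invariant layers and bypass attachments.
\ee

Let $B$ be a tight ball with dividing curve $\Gamma$, and let $\alpha\subset\bdry B$ be an attaching arc. Label the points of $\alpha\cap\Gamma$ by $a,b,c$ so that the subarc $ab$ lies in $R_+$ and the subarc $bc$ lies in $R_-$. Up to isotopy there are two configurations. They are mirror images, and they are distinguished by the cyclic order of $a,b,c$ on $\Gamma$.

In one configuration the bypass from the outside is trivial, while a bypass from the inside would produce three dividing curves. We then call $\alpha$ {\it outer}. In the other the two sides are exchanged, and we call $\alpha$ {\it inner}. We orient all dividing curves on spheres as $\bdry R_+$, or all as $-\bdry R_+$, so that $\alpha$ is outer exactly when $a,b,c$ are positively ordered.

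\begin{lemma}\label{sphere}
If $\alpha$ is outer, then attaching a bypass to $B$ along $\alpha$ gives a tight ball, and $B$ contains no bypass along $\alpha$. If $\alpha$ is inner, then $B$ contains a bypass along $\alpha$, and attaching one from the outside gives an overtwisted ball.

When a bypass is attached along an outer arc, or removed along an inner arc, the three oriented intervals of $\Gamma\backslash\{a,b,c\}$ are rejoined in the opposite cyclic order.
\end{lemma}

\begin{proof}
The first paragraph follows from (A) and (B). For the second, a bypass move changes the way in which the three intervals are joined, and it respects their orientations. There are only two ways of joining them into a single oriented circle.
\end{proof}

\subsection{The Monotonicity Principle}

\begin{defn}
A {\rm port} is a convex disk $D$ whose dividing set consists of $n\geq 1$ arcs. A {\rm cap} on $D$ is a tight ball $B$ with $D\subset\bdry B$, lying on a specified side of $D$. The {\rm order} $o(B)$ is the cyclic order in which $\Gamma_{\bdry B}$ runs through the arcs of $\Gamma_D$.
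\end{defn}

The dividing set of the complementary disk $\bdry B\backslash D$ joins the end of each arc of $\Gamma_D$ to the beginning of the next. It therefore carries the same information as $o(B)$. By (A), {\it two caps with the same order are contactomorphic rel $D$}.

For arcs $x,y,z$ of $\Gamma_D$, let $[x,y,z]=\pm1$ record their cyclic order in $o(B)$, and set $[x,y,z]=0$ if two of them coincide. Given $x\not=y$, let $x=x_0,x_1,\dots,x_k=y$, where $x_1,\dots,x_{k-1}$ are the arcs which separate $x$ from $y$ in $D$, listed in order. Let $\varepsilon_i=\pm1$ be the sign of the region of $D$ between $x_i$ and $x_{i+1}$. Define
$$w(x,y)=-\frac12\sum_{i=0}^{k-1}\varepsilon_i\,[x_i,x_{i+1},y],\qquad
\Phi(B)=\sum_{x\not=y}w(x,y).$$
The number $\Phi(B)$ depends only on $o(B)$, and $|\Phi(B)|\leq n^3/2$.

\begin{prop}[Monotonicity]\label{monotone}
Let $B\subset B'$ be caps on $D$. Then either $o(B')=o(B)$ or $\Phi(B')\geq\Phi(B)+2$.
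\end{prop}

\begin{proof}
Push $\bdry B\backslash D$ slightly into the interior. By (C), it is enough to treat the case where $B'$ is obtained from $B$ by attaching one bypass along an arc $\alpha$ disjoint from $D$. Since $B'$ is tight, $\alpha$ is outer.

Give an arc of $\Gamma_D$ the color $1$, $2$ or $3$ according to whether it lies in the interval $[a,b]$, $[b,c]$ or $[c,a]$ of $\Gamma_{\bdry B}$. By Lemma \ref{sphere}, a nonzero bracket changes sign exactly when its three entries have three different colors.

The chord $ab$ separates $[a,b]$ from the other two intervals in the disk $R_+$, and it misses $D$. Hence a positive region of $D$ cannot border both an arc of color $1$ and an arc of another color. In the same way, a negative region cannot border both an arc of color $2$ and an arc of another color. So the only changes of color from $x_i$ to $x_{i+1}$ are between $1$ and $3$, with $\varepsilon_i=-1$, and between $2$ and $3$, with $\varepsilon_i=+1$.

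We now compute the change in $w(x,y)$.
\be
\item If $y$ has color $3$, no term changes.
\item If $y$ has color $2$, a step from color $1$ to color $3$ has a bracket which changes from $-1$ to $+1$, so it contributes $+1$. A step from $3$ to $1$ contributes $-1$. The total is $1$ if $x$ has color $1$, and $0$ otherwise.
\item If $y$ has color $1$, a step from color $2$ to color $3$ has a bracket which changes from $+1$ to $-1$, so it contributes $+1$. A step from $3$ to $2$ contributes $-1$. The total is $1$ if $x$ has color $2$, and $0$ otherwise.
\ee
Thus $\Phi(B')-\Phi(B)=2n_1n_2$, where $n_i$ is the number of arcs of color $i$. If the order changes, all three colors occur, so $n_1n_2\geq1$.
\end{proof}

\subsection{Cutting and gluing}

By (A), a tight ball with some marked ports is recorded by the dividing sets on the ports and on their complement.

Cutting such a ball is easy. Let $\delta$ be a simple closed curve on its boundary which is transverse to the dividing curve and meets it. Then $\delta$ bounds a convex disk parallel to one of its two sides, with a copy of the dividing set of that side. The two pieces are tight balls, and their dividing sets are obtained by edge-rounding. Gluing requires a test.

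\begin{lemma}\label{merge}
Let $B_1$ and $B_2$ be caps on opposite sides of a port $D$. One can decide in polynomial time whether $B_1\cup_DB_2$ is tight.
\end{lemma}

\begin{proof}
An attaching arc in $D$ which meets three different dividing arcs is determined up to isotopy by those three arcs. Search these for one which is inner for $B_2$. If it is also inner for $B_1$, the union is overtwisted by Lemma \ref{sphere}. If it is outer for $B_1$, move $D$ across the bypass in $B_2$. This gives a new decomposition into two tight balls, and we repeat the search.

Regard $B_2$ as a cap on the fixed port $\bdry B_2\backslash D$. Each move shrinks this cap and changes its order, because it changes $\Gamma_D$. By Proposition \ref{monotone} there are at most $n^3/2$ moves.

Suppose that the search fails. Use (C) to decompose $B_2$ into layers, starting from $D$. The first nontrivial bypass would give an arc of the kind we searched for, so all the bypasses are trivial. Hence $B_2$ is a collar of $D$, and the union is tight.
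\end{proof}

\section{Handlebody case}

\subsection{Trees of blocks}

Let $(M,\xi)$ be compact and connected with convex boundary. Let $\mathcal P$ be a finite family of disjoint, properly embedded, two-sided, $\pi_1$-injective convex surfaces. Their lifts cut the universal cover $\widetilde M$ into {\it blocks}, which are the vertices of a tree. We assume that this tree is infinite.

Let $e$ denote a member of $\mathcal P$ together with a choice of side, and fix a lift $P_e$ of it. For $k\geq1$, let $X_k(e)$ be the union of the blocks on the chosen side of $P_e$ which are at most $k$ blocks deep. Thus $X_1(e)$ is a single block, and
\begin{equation}\label{recursion}
X_{k+1}(e)=X_1(e)\cup\bigcup(\mbox{translates of various }X_k(e')).
\end{equation}
One translate is attached along each lift of a member of $\mathcal P$ in $\bdry X_1(e)$, other than $P_e$.

Suppose $X$ and $X'$ are contact manifolds which contain a surface $P$ in their boundaries and lie on the same side of it. Write $X\preceq X'$ if every compact subset of $\intr X\cup\intr P$ has a neighborhood which admits a contact embedding into $\intr X'\cup\intr P$ equal to the identity near $P$. This relation is transitive. The embeddings are not required to be equivariant in any way.

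\begin{lemma}\label{stable}
Suppose there is a $k$ such that, for every $e$, the manifold $X_k(e)$ is tight and $X_{k+1}(e)\preceq X_k(e)$. Then $\xi$ is universally tight.
\end{lemma}

\begin{proof}
Assume that $X_{l+1}(e)\preceq X_l(e)$ for all $e$. A compact subset of $X_{l+2}(e)$ meets finitely many of the translates in (\ref{recursion}). Use the assumed embedding on each of them, and the identity on $X_1(e)$. This shows that $X_{l+2}(e)\preceq X_{l+1}(e)$.

By induction, $X_l(e)\preceq X_k(e)$ for all $l\geq k$, so every $X_l(e)$ is tight. Since the tree is infinite, any finite subtree lies on one side of some edge. Hence every compact subset of $\widetilde M$ lies in a translate of some $X_l(e)$.
\end{proof}

A {\it disk decomposition} of a contact handlebody expresses it as a union of tight balls with disjoint ports glued in pairs.

\begin{prop}\label{handlebody}
Universal tightness can be decided in polynomial time from a disk decomposition.
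\end{prop}

\begin{proof}
In genus $0$, apply Lemma \ref{merge} repeatedly. Otherwise let $\mathcal P$ be the family of disks, let $n_D$ be the number of dividing arcs on $D$, and put $N=2+\sum_D n_D^3$.

We claim that $\xi$ is universally tight if and only if all the balls $X_N(e)$ are tight. One direction is clear. Suppose they are tight. The sum $\sum_e\Phi(X_k(e))$ stays in an interval of length $2\sum_Dn_D^3$. By Proposition \ref{monotone}, it increases by at least $2$ whenever one of the orders changes. So there is a $k<N$ such that $X_k(e)$ and $X_{k+1}(e)$ have the same order for every $e$, and Lemma \ref{stable} applies.

Now compute the orders $o(X_k(e))$ for $k=1,\dots,N$ using (\ref{recursion}). A cap is determined by its order, so its internal structure can be forgotten. At each stage we glue the caps from the previous stage, one at a time, to the ball $X_1(e)$. Lemma \ref{merge} tests each gluing, and we stop if one of them is overtwisted. A gluing replaces the arcs in one port by the same number of arcs, so the size of the data does not grow.
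\end{proof}

\subsection{From bypasses to disks}

\begin{defn}\label{presentation}
A {\rm presentation} of a contact structure on a compression body $C$ consists of:
\be
\item a dividing set $\Gamma_\Sigma$, which defines an invariant contact structure on $\Sigma\times[0,1]$, and finitely many tight balls;
\item contact 1-handles attached to these away from $\Sigma\times\{0\}$, giving a connected manifold $C_0$;
\item a sequence of $m$ bypass attachments to $\bdry C_0\backslash(\Sigma\times\{0\})$, the $j$th of which takes place over a disk neighborhood $\Delta_j$ of its attaching arc.
\ee
The disks $\Delta_j$ may overlap. We ask that each component of $\Gamma_\Sigma$ contain a point outside all the $\Delta_j$ and all the feet of the handles.

The surfaces are triangulated so that the feet, the $\Delta_j$ and the successive dividing sets are subcomplexes. The {\rm size} of the presentation is $m$ plus the number of simplices.
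\end{defn}

To obtain a presentation of a given contact structure, make the cores of the 1-handles Legendrian and apply (C) to the product region that remains. The condition on $\Gamma_\Sigma$ holds as soon as the attaching arcs are in general position and the $\Delta_j$ are thin.

\begin{lemma}\label{convert}
Let a contact handlebody be given as in Definition \ref{presentation}, but with $\Sigma$ replaced by a compact convex surface $F$, possibly empty, without closed components. Assume that $\Gamma_F$ meets each boundary curve and has no contractible closed component. Then in polynomial time one can either show that the handlebody is overtwisted or find a disk decomposition.
\end{lemma}

\begin{proof}
Cut $F$ into disks along Legendrian arcs $\beta$ which meet $\Gamma_F$. The disks $\beta\times[0,1]$ are convex, with vertical dividing arcs. They cut $F\times[0,1]$ into invariant neighborhoods of disks without closed dividing curves, and these are tight balls. Together with the co-cores of the handles, this gives a disk decomposition before any bypass is attached. Using Lemma \ref{merge}, merge the balls into a single one. Here and below, we stop if a gluing is overtwisted. The disks that remain are nonseparating.

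Let $D$ be one of these disks. Let $\delta$ be a curve on the boundary of the handlebody which is parallel to $\bdry D$ and disjoint from all the disks. On the boundary of the ball there are ports on both sides of $\delta$, so $\delta$ meets the dividing set. Cut the ball along $\delta$, and then glue the two pieces along $D$ using Lemma \ref{merge}. This replaces $D$ by a disk with boundary $\delta$. Call this operation a {\it slide}.

To attach the $j$th bypass, first push the boundaries of the disks out of $\Delta_j$, one outermost arc at a time. Each push is a slide, and it adds at most six intersections with the dividing set. The attaching arc now lies on the boundary of the ball, away from the ports. By Lemma \ref{sphere}, either the attachment is overtwisted or it gives a tight ball with a known dividing set. Finally, reverse the pushes by further slides.

After each bypass, the boundaries of the disks are back in their original positions. Their intersections with the dividing set, and hence the dividing sets of the disks, therefore have polynomial size throughout. The number of slides is also polynomial.
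\end{proof}

Lemma \ref{convert} and Proposition \ref{handlebody} prove Theorem \ref{main} when $\Sigma=\emptyset$.

\section{Thickened surface case}

In this section $(C,\xi)$ is a compression body with a given presentation, and $\Sigma\not=\emptyset$. The main example is $C=\Sigma\times I$.

\subsection{Choice of annuli}

If $\Gamma_\Sigma$ has a contractible component, then $\xi$ is overtwisted by Giroux's criterion. We assume that it has none.

We may also assume that each component of $\Sigma$ contains a nonseparating dividing curve. To see this, pick a dividing curve on each component where there is no such curve. Take a class in $H^1(C;\Z/2)$ which is nonzero on both sides of each of these curves and vanishes on the other components of $\Sigma$. In the associated double cover the lifts of the chosen curves are nonseparating. Passing to this cover doubles the size of the presentation and does not affect universal tightness.

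On each component of $\Sigma$ choose a nonseparating dividing curve $\gamma$, and a point $p\in\gamma$ outside the $\Delta_j$ and the feet. Let $\gamma'$ be a perturbation of $\gamma$ which avoids the feet and meets $\Gamma_\Sigma$ in exactly two points, one of which is $p$. Let $A$ be the vertical annulus over $\gamma'$, running from $\Sigma\times\{0\}$ to the outer boundary of $C$. Let $2n_A$ be the number of points of $\bdry A\cap\Gamma_{\bdry C}$. It can be computed from the presentation, and it is polynomially bounded.

On each side of $\gamma'$ in $\Sigma\times\{0\}$ there is a parallel curve disjoint from $\Gamma_\Sigma$. Call these two curves the {\it guards} of $A$. Since $\gamma$ is nonseparating, the guards and $\bdry A$ form a nonisolating collection, and we make them Legendrian. The guards have twisting number zero.

Near the vertical arc $\ell$ over $p$ the contact structure is invariant, and $p$ lies on the dividing set. So we may arrange that $A$ is tangent to $\xi$ at every point of $\ell$. Perturb $A$ to a convex annulus, rel $\bdry A$ and a neighborhood of $\ell$. Then $\Gamma_A$ misses $\ell$, so any closed component of $\Gamma_A$ is contractible.

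Until the proof of Theorem \ref{main}, we assume that each annulus $A$ has a tight neighborhood. Then $\Gamma_A$ consists of exactly $n_A$ arcs.

Let $\mathcal P$ be the family of these annuli. They are $\pi_1$-injective, and they cut $C$ into a connected handlebody $H$. The blocks are copies of the universal cover of $H$, and the $P_e$ are strips.

\subsection{Orders on a strip}

Fix $e$, let $P=P_e$ be the corresponding lift of an annulus $A$, and let $g$ generate the stabilizer of $P$. The lifts of $\ell$ cut $P$ into disks $D_i=g^iD_0$, and each arc of $\Gamma_P$ lies in one of them. Put $W_r=D_{-r}\cup\dots\cup D_r$. We call $W_1$ the {\it window}. It contains $3n_A$ dividing arcs.

Suppose that $X=X_k(e)$ is tight. It is preserved by $g$. A {\it guarded solid torus} is a solid torus $V\subset X/\langle g\rangle$ with convex boundary, such that $\bdry V$ contains $A$ and the annulus in $\Sigma\times\{0\}$ between $A$ and the guard on the side $e$. The core of $A$ generates $\pi_1(V)$. We write $\widetilde V\subset X$ for the preimage of $V$.

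\begin{lemma}\label{exhaust}
There is an increasing sequence of guarded solid tori whose union contains the interior of $X/\langle g\rangle$.
\end{lemma}

\begin{proof}
Each block is an increasing union of balls. The quotient of the first block by $g$ is a cover of a handlebody with infinite cyclic fundamental group, so it is an increasing union of solid tori.

A compact set $K\subset X/\langle g\rangle$ lies in the union of this quotient and a finite forest of blocks attached to it. Work through these blocks starting from the ends of the forest. In each one, choose a ball which contains the part of $K$ in that block and the disks along which the balls already chosen meet it. Choose it so that it meets the strip leading toward $P$ in a single disk. Finish with a solid torus in the first block.

Attaching balls along disks does not change the topological type, so the union is a solid torus containing $K$. We may take $K$ to contain the two annuli required in $\bdry V$. The rest of the boundary is an annulus with Legendrian boundary of nonpositive twisting. We push it slightly inward and make it convex.
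\end{proof}

Cutting along lifts of a convex meridian disk exhausts $\widetilde V$ by tight balls $B_1\subset B_2\subset\cdots$. For each $r$, the ball $B_j$ is a cap on $W_r$ when $j$ is large, and its order is eventually constant by Proposition \ref{monotone}. These limiting orders are compatible as $r$ varies. They define a cyclic order $o(V)$ on the set of all arcs of $\Gamma_P$.

\begin{lemma}\label{window}
The order $o(V)$ is determined by its restriction to the window. If $V$ and $V'$ are guarded solid tori with the same order on the window, then $\widetilde V\preceq\widetilde V'$.
\end{lemma}

\begin{proof}
The dividing curves of $\bdry V$ are essential, since $\widetilde V$ is tight, and they miss the guard. So they are parallel to the core of $A$. Their preimage in $\bdry\widetilde V$ is a finite collection of oriented lines, each preserved by $g$.

For an arc $x$ of $\Gamma_P$, let $x^+$ be the next arc of $\Gamma_P$ along its line. The segment from $x$ to $x^+$ projects to an embedded arc in the annulus $\bdry V\backslash A$. This arc cannot cross the guard, so it is boundary-parallel. Its endpoints upstairs are therefore less than one period apart. In particular, $x\subset D_0$ implies $x^+\subset W_1$.

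Any compact segment of one of the lines is a segment of $\Gamma_{\bdry B_j}$ for large $j$. So the arcs of $\Gamma_P$ on one line form an interval of $o(V)$, in which $x^+$ comes immediately after $x$. Thus $o(V)$ is determined by the map $x\mapsto x^+$ together with the cyclic order of these finitely many intervals.

For $x\subset D_0$, the arc $x^+$ is the successor of $x$ in the order on the window. By equivariance this determines $x^+$ for every $x$. Each interval is preserved by $g$, so it contains an arc of $D_0$. Hence the window also determines the cyclic order of the intervals. This proves the first statement.

For the second, take a compact subset of $\intr\widetilde V\cup\intr P$. It lies in $\intr B_j\cup\intr W_r$ for some $r$ and all large $j$. By the first statement, $B_j$ and the corresponding ball $B'_j\subset\widetilde V'$ have the same order on $W_r$ when $j$ is large. They are then contactomorphic rel $W_r$, which gives the required embedding.
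\end{proof}

\begin{prop}\label{depth}
Put $N=2+27\sum_An_A^3$. If every $X_N(e)$ is tight, then $\xi$ is universally tight.
\end{prop}

\begin{proof}
For $k\leq N$, exhaust $X_k(e)/\langle g\rangle$ as in Lemma \ref{exhaust}. By Proposition \ref{monotone}, the orders of the solid tori on the window are eventually constant. Call the limiting order $o_k(e)$.

We have $X_k(e)\subset X_{k+1}(e)$. So Proposition \ref{monotone} also shows that either $o_{k+1}(e)=o_k(e)$, or the value of $\Phi$ increases by at least $2$. Each window has $3n_A$ arcs. Counting as in Proposition \ref{handlebody}, we find a $k<N$ such that $o_{k+1}(e)=o_k(e)$ for all $e$.

For this $k$, every sufficiently large solid torus in $X_{k+1}(e)/\langle g\rangle$ has the same order on the window as some solid torus in $X_k(e)/\langle g\rangle$. By Lemma \ref{window}, $X_{k+1}(e)\preceq X_k(e)$. Now apply Lemma \ref{stable}.
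\end{proof}

\subsection{Proof of Theorem \ref{main}}

Compute the number $N$ of Proposition \ref{depth}. Co-orient the annuli, and let $\widehat C$ be the infinite cyclic cover of $C$ dual to their union. It is a chain of copies $H_i$ of $H$, with $i\in\Z$. Each lift of a disk $\Delta_j$ meets at most $d$ consecutive copies, where $d$ is polynomially bounded.

Select all the lifted bypasses which meet some $H_i$ with $|i|\leq N+1$. Then, for $j=m,m-1,\dots,1$ in turn, select also each lift of the $j$th bypass whose disk meets the disk of a later bypass already selected. All the selected bypasses lie in the copies $H_i$ with $|i|<L$, where $L=N+(m+1)d+2$.

Let $U$ consist of the preimage of $C_0$ in $H_{-L}\cup\dots\cup H_L$, together with the selected bypasses. Each selected bypass rests only on this preimage and on earlier selected bypasses, so $U$ is a contact submanifold of $\widehat C$. It is a $\pi_1$-injective handlebody, and it contains $H_i$ for $|i|\leq N$. It is given in the form required by Lemma \ref{convert}, and its description has polynomial size.

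\begin{claim}
$C$ is universally tight if and only if $U$ is.
\end{claim}

\begin{proof}[Proof of claim]
The universal cover of $U$ embeds in that of $C$, which gives one direction. Conversely, suppose that $U$ is universally tight. Each annulus $A$ lifts to $U$, so it has a tight neighborhood. Up to translation, $X_N(e)$ projects into $H_{-N}\cup\dots\cup H_N$. It therefore lies in a cover of $U$, and so it is tight. By Proposition \ref{depth}, $C$ is universally tight.
\end{proof}

Applying Lemma \ref{convert} and Proposition \ref{handlebody} to $U$ completes the proof. \qed

\section{Circuits and proof of Theorem \ref{hard}}\label{section:circuits}

\subsection{Gates}

In this section every port is a thin neighborhood of an attaching arc $\alpha$, so it has three parallel dividing arcs. Any two such ports can be glued.

There are two cyclic orders on three arcs, and hence two caps on such a port. The {\it empty} cap is an invariant collar, and $\alpha$ is outer for it. The {\it full} cap is a bypass layer, and $\alpha$ is inner for it. Gluing on an empty cap changes nothing. Gluing on a full cap attaches a bypass.

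A {\it gate} is a tight ball with disjoint attaching arcs $\alpha_i$. We describe it by the cyclic order of the points $a_i,b_i,c_i$ on the dividing curve. A set of ports is {\it admissible} if attaching bypasses along all of them gives a tight ball. Subsets of admissible sets are admissible. We use five gates.

\s
\begin{center}
\begin{tabular}{l|l|l}
gate & cyclic order & maximal admissible sets\\ \hline
zero & $a_1\,b_1\,c_1$ & $\{1\}$\\
one & $a_1\,c_1\,b_1$ & $\emptyset$\\
switch & $a_1\,b_2\,c_1\,a_2\,b_1\,c_2$ & $\emptyset$\\
pinwheel & $a_1\,c_3\,b_1\,a_2\,c_1\,b_2\,a_3\,c_2\,b_3$ & $\{1,2\},\{1,3\},\{2,3\}$\\
fork & $a_0\,c_1\,c_2\,b_0\,a_1\,a_2\,c_0\,b_2\,b_1$ & $\{0\},\{1,2\}$
\end{tabular}
\end{center}
\s

In each row the chords $a_ib_i$ do not cross one another, and neither do the chords $b_ic_i$. So these gates exist.

The last column follows from Lemma \ref{sphere}. A bypass move along $\alpha_i$ changes the type of $\alpha_j$ exactly when $a_j,b_j,c_j$ lie in three different intervals cut out by $\alpha_i$. For the pinwheel, attaching along $\alpha_1$ leaves the order $a_2\,c_3\,b_2\,a_3\,c_2\,b_3$. Both remaining arcs are outer, and attaching along either one makes the other inner. For the fork, attaching along $\alpha_0$ makes $\alpha_1$ and $\alpha_2$ inner. Attaching along one of $\alpha_1,\alpha_2$ makes $\alpha_0$ inner and leaves the other one outer.

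\begin{lemma}\label{direct}
Let finitely many gates be glued along ports in the pattern of a tree. Suppose that each glued disk can be given a transverse direction so that, at every gate, the set of ports directed inward is admissible. Then the union is tight.
\end{lemma}

\begin{proof}
Choose a root. We show by induction that each branch is a tight cap on the disk which joins it to the rest of the tree, and that this cap is empty if the disk is directed into the branch.

Let $G$ be the first gate of the branch, and let $S$ be its set of inward ports. By induction, the branch is obtained from $G$ by attaching bypasses along a subset of $S$, so it is tight. If the connecting disk belongs to $S$, we may attach a bypass there as well. Its arc is then outer, so the cap is empty. The same reasoning at the root shows that the union is tight.
\end{proof}

\subsection{The handlebody of a circuit}

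The problem of evaluating a monotone Boolean circuit is P-complete, by a theorem of Goldschlager \cite{Go}. We take a circuit to be an acyclic directed graph with a single output edge. Its nodes are constants $0$ and $1$, AND and OR nodes with two inputs and one output, and COPY nodes with one input and two outputs. An unwanted output can be absorbed by taking its AND with $0$, and then the OR of the result with the main output.

Replace the constants by the gates zero and one, and each AND node by a pinwheel. Replace each OR node by a fork with port $0$ as its output, and each COPY node by a fork with port $0$ as its input. Glue ports along the edges of the circuit. Finally, glue the output edge to one port of an additional {\it top} pinwheel, and glue the other two ports of the top pinwheel to the two ports of a switch. Call the resulting contact handlebody $Y$.

By (C), each of these gluings can be described by a contact 1-handle followed by one fixed sequence of bypasses near the ports. So a presentation of $Y$ is obtained from the circuit by local substitutions, in logarithmic space.

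\begin{prop}\label{value}
$Y$ is universally tight if and only if the value of the circuit is $0$.
\end{prop}

\begin{proof}
Suppose the value is $0$. Direct each edge of the circuit forward if its value is $1$, and backward if its value is $0$. Direct the two remaining disks from the switch to the top pinwheel.

At an AND node the inward set is a proper subset of the three ports. At an OR or COPY node it is $\{0\}$ or a subset of $\{1,2\}$. At the constant $1$ and at the switch it is empty, and at the top pinwheel it consists of two ports. These sets are admissible, as is every set at the constant $0$. Lift the directions to the universal cover. By Lemma \ref{direct}, every finite subtree of gates is tight.

Now suppose that the value is $1$ and that the universal cover is tight. We claim that every lift of an edge of value $1$ has a bypass along its arc on its upstream side. This holds for the constant $1$. At any other node, the inputs of value $1$ have bypasses by induction, and these lie in disjoint branches of the tree. Attaching them to the gate makes the output arc inner, which proves the claim.

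In the universal cover, the three ports of a lift of the top pinwheel lead to disjoint branches. Two of these begin with lifts of the switch, whose arcs are inner. So bypasses are attached along all three ports, which contradicts tightness.
\end{proof}

In $Y$ itself there is only one switch, and it cannot supply both bypasses at once. This is the reason for the next statement.

\begin{prop}\label{tight}
$Y$ is tight for every circuit.
\end{prop}

\begin{proof}
We use Honda's gluing theorem \cite{H2}, in the following form. Starting from a disk decomposition, one may move a disk across a nontrivial bypass contained in an adjacent tight ball. If every ball has a connected dividing set in every configuration reachable by such moves, then the handlebody is tight.

Repeated nontrivial bypass moves take a port through three dividing sets in cyclic order. So we may label each port of a gate by an element of $\Z/3$. The label starts at $0$. It increases by $1$ when the gate receives a bypass there, and decreases by $1$ when the gate gives one up. The two labels of a disk are opposite.

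Call a labeling of a gate {\it good} if the resulting dividing set is connected. By Lemma \ref{sphere}, a gate with a good labeling can give up a bypass exactly when the new labeling is good. The same lemma gives the following rule:
\be
\item[$(*)$] If one label varies and the others are fixed, then the number of good labelings is $0$ or $2$.
\ee

\s\n
{\bf Step 1.} Consider a gate of the circuit, and the labelings in which the inputs lie in $\{0,1\}$ and the outputs lie in $\{0,-1\}$. Call such a labeling {\it legal} if either all outputs are $0$, or the Boolean function of the gate takes the value $1$ on the input labels. We claim that, among these labelings, the good ones are exactly the legal ones.

For gates with one output this follows from the table and $(*)$. For COPY, list the labels in the order $0,1,2$. Only two cases remain. The labelings $(1,0,1)$ and $(1,1,1)$ are not good, so $(1,-1,1)$ is not. Since $(1,-1,0)$ is good, $(1,-1,-1)$ is good. The labelings $(0,0,1)$ and $(0,1,1)$ are good, so $(0,-1,1)$ is not. Since $(0,-1,0)$ is not good either, $(0,-1,-1)$ is not good. This proves the claim.

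A legal labeling stays legal when an input changes from $0$ to $1$, or an output from $-1$ to $0$. By $(*)$, a legal gate therefore cannot give up a bypass at an input labeled $0$ or at an output labeled $-1$. By the claim, it remains legal after giving up any other bypass.

\s\n
{\bf Step 2.} Let the top pinwheel have labels $(z,u,v)$, where $z$ belongs to the output edge of the circuit. The switch then has labels $(-u,-v)$. Both arcs of the switch are inner, and removing a bypass along one of them makes the other outer. From this, the table and $(*)$, we find:
\be
\item the switch is good if and only if $u+v\in\{0,1\}$;
\item when $z=1$, the top pinwheel is good if and only if $u+v\in\{0,1\}$;
\item when $z=0$, the top pinwheel is good if and only if $u,v\in\{0,1\}$.
\ee
Call $(z,u,v)$ {\it legal} if $z\in\{0,1\}$ and both gates are good. For $z=0$ this means that $(u,v)$ is $(0,0)$, $(1,0)$ or $(0,1)$.

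By this list, legality is preserved whenever one of these two gates gives a bypass to the other. It is also preserved when $z$ changes from $0$ to $1$. By $(*)$, the top pinwheel therefore cannot give up a bypass at its first port when $z=0$. If it does so when $z=1$, the new labeling is legal.

\s
The initial labelings are all legal. By Steps 1 and 2, the only moves across an edge of the circuit send one bypass forward or return it, and every move preserves legality on both sides of the disk. So all reachable labelings are good, and $Y$ is tight.
\end{proof}

\subsection{Proof of Theorem \ref{hard}}

Part (1) follows from Theorem \ref{main} and Propositions \ref{value} and \ref{tight}, since P is closed under complements.

For part (2), start with the constant $1$ and follow it by $k$ stages. Each stage consists of a COPY node and an AND node applied to the two copies. By Propositions \ref{value} and \ref{tight}, the handlebody $Y$ is tight and its universal cover is overtwisted.

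Let $T$ be the finite subtree of gates met by an overtwisted disk in the universal cover. Give a lift of a circuit edge the value $1$ if all the gates reached from it by traveling upstream belong to $T$, and the value $0$ otherwise. These values obey the Boolean rule at each circuit gate of $T$.

Suppose that every lift of the output edge had value $0$. Then the directions used in the proof of Proposition \ref{value} would satisfy the hypothesis of Lemma \ref{direct} on $T$, and the union of the gates of $T$ would be tight. So some lift of the output edge has value $1$. There are $2^k$ upstream paths from it to lifts of the constant. These paths have distinct endpoints in the tree, and all of the endpoints belong to $T$. \qed

\end{document}
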